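\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}

\begin{document}
\title[Cavitation in 1D capillary fluids]{Finite-time cavitation and the sharp no-vacuum condition for 1D viscous capillary fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-dimensional Navier-Stokes-Korteweg equations with viscosity $\rho^\alpha$, capillarity $\rho^\beta$ and pressure $\rho^\gamma$, $\gamma>1$. For every $\alpha>1$ and $\beta\ge2\alpha-3$ with $\beta\ne0,1$, we construct smooth unforced solutions with positive initial density that form vacuum in finite time, however small the capillarity constant is. With a smooth force, the same happens for every $\alpha>1$ and $\beta>-1$. The threshold is sharp: if $\alpha\le1$ and $\beta>2\alpha-3$, all smooth solutions are global. As a consequence, the recent large-data regularity theorems in dimensions two and three do not extend to $\alpha>1$.
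\end{abstract}
\maketitle

\section{Introduction}
\noindent
We study the formation of vacuum in a viscous capillary fluid on $\T=\R/\mathbb Z$,
\begin{equation}\label{NSK}
\begin{cases}
\p_t\rho+\p_x(\rho u)=0,\\
\p_t(\rho u)+\p_x(\rho u^2)=\p_x\bigl(\mu(\rho)\p_xu-p(\rho)+\mathcal K\bigr)-\varepsilon\rho^\theta u+\rho f .
\end{cases}
\end{equation}
The viscosity, pressure, capillarity and Korteweg stress are
\[
\mu=c_\mu\rho^\alpha,\quad p=c_p\rho^\gamma,\quad k=c_k\rho^\beta,\quad
\mathcal K=\rho k\,\p_{xx}\rho+\tfrac12(\rho k'-k)|\p_x\rho|^2,
\]
where $\alpha\ge0$, $\gamma>1$, and $c_\mu,c_p,c_k>0$ are arbitrary. The friction coefficient $\varepsilon\ge0$ may vanish, and $\theta=1$ except in Theorem \ref{thm:forced}. The force and the initial data are smooth, with $\min\rho_0>0$ and $\int_\T\rho_0\,dx=1$.

\subsection{No vacuum analysis}
Under the strong coercivity condition $2\alpha-4\le\beta\le2\alpha-1$ of Germain and LeFloch \cite{GL}, the energy and the Bresch-Desjardins entropy \cite{BD} exclude vacuum if $\alpha\le\frac12$ or $\beta\le-2$. Strong solutions are then global \cite{P1}. Pescatore \cite{P2} showed that friction with $\theta=0$ enlarges this range to $\alpha\le\max\{\frac23,-\beta-1\}$. These conditions are sufficient ones. They leave open whether vacuum does form, and where the true threshold lies.

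\subsection{The threshold $\alpha=1$}
Viscosity dominates capillarity at low density when $\rho^3k\ll\mu^2$, that is, when $\beta>2\alpha-3$. We show that in this whole regime the condition
\begin{equation}\label{NV}\tag{NV}
\alpha\le1
\end{equation}
is \emph{necessary and sufficient} for all smooth data and forces to produce global solutions without vacuum. If $\beta\ne0,1$, it is also necessary and sufficient for the unforced equations.

Our main result is the necessity part, Theorem \ref{thm:main}. For $f=0$, $\alpha>1$, $\beta\ge2\alpha-3$, $\beta\ne0,1$ and every large integer $N$, it gives a smooth solution with
\begin{equation}\label{rate}
\rho(x,t)\simeq (T-t)^{\nu}+|x|^{\frac2{\beta+1}},\qquad \nu=N\max\Bigl\{1,\frac2{\beta+1}\Bigr\}.
\end{equation}
Theorem \ref{thm:forced} uses a smooth force and covers all $\alpha>1$, $\beta>-1$. Sufficiency is Theorem \ref{thm:global}. We do not treat the unforced problem at $\beta=0,1$ or for $\beta<2\alpha-3$, nor the isothermal case.

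The singularity is caused by capillarity. For $c_k=0$ and $\gamma\ge\alpha$ vacuum never forms, see \cite{BH1} and \cite[Theorem 4.1]{P2}. For $c_k>0$ and $\beta>-1$, the pressureless system has a scaling family of static \emph{necks} under tension, with arbitrarily small minimum density. The viscous time scale of a neck is $\rho_{\min}^{\alpha-1}$. If $\alpha>1$ this tends to zero, and the surrounding fluid can drive the neck through the whole family in finite time.

\subsection*{State of the art}
Without capillarity, Haspot \cite{Ha} reached $\alpha\le1$ by bounding the effective velocity. With capillarity, weak solutions allowing vacuum were constructed in \cite{ABS} for $2\alpha-3\le\beta<2\alpha-1$. On the line $\beta=2\alpha-3$, global strong solutions were obtained in \cite{CH} for $\alpha=1$ and in \cite{BH2} for $\alpha<\frac12$, under restrictions on $c_k$. The two effective velocities of Section \ref{sec:apriori} are modelled on those of \cite{BH2}.

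On the same line, Gu, Huang, Meng and Zhou \cite{GHMZ} proved large-data global regularity on $\T^2$ and $\T^3$ for a range of $\alpha<1$. In their Remark 1.4 they ask what happens for $\alpha>1$, and Remark \ref{rem} answers this question for $\alpha\ne\frac32,2$. Singularities of a different kind, with unbounded density in three dimensions, are constructed in \cite{HG}.

Burtea and Haspot \cite{BH3} state a global existence theorem for $\alpha>1$ and $\beta=2\alpha-3$, based on Oleinik-type bounds for the effective velocities. That work is set on $\R$, and we have not compared its hypotheses with our construction. Theorem \ref{thm:main} shows that, for $\alpha\ne\frac32,2$, no such result holds for all smooth periodic data.

Concentration of a stationary state at quantized rates, controlled by a high-order energy and a topological argument, is a scheme from the theory of type II blow-up \cite{RS,MRR}. Quasi-static necks also appear in formal studies of film rupture \cite{ABB}. Here we use first integrals of the static equation in place of modulation equations.

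\subsection*{Organization of the paper}
Section \ref{sec:apriori} contains the regularity theory away from vacuum and the density bound for $\alpha\le1$. Sections \ref{sec:point} and \ref{sec:energy} give pointwise and energy estimates near a neck, and do not use Section \ref{sec:eff}. The three theorems are stated and proved in Section \ref{sec:main}.

\section{A priori estimates}\label{sec:apriori}
\subsection*{Notation and conventions}
We write $F\simeq G$ if $C^{-1}G\le F\le CG$. We always have $\beta>-3$, and we set
\[
d=\beta+3-2\alpha,\quad s=\frac2{\beta+3},\quad e=s(\alpha-1),\quad g=s(\gamma-1),\quad a=\rho\mu(\rho),\quad \psi=\rho^{1/s}.
\]
From now on functions depend on the mass coordinate $y\in\T$, and integrals are taken in $y$ unless otherwise indicated.

\subsection{Regularity away from vacuum}
The position $X(y,t)$ satisfies $X_y=1/\rho$, $X_t=u$ and $X(y+1,t)=X(y,t)+1$. Since $\p_x=\rho\p_y$, we have $\mathcal K=sc_k\psi^{1+s}\psi_{yy}$. Let $w=au_y-p+\mathcal K$ be the total stress and $W=w/(sc_k)$. Then \eqref{NSK} becomes
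\begin{equation}\label{L}
\begin{cases}
\psi_{yy}=\psi^{-1-s}W+c_1\psi^{g-1}+c_2\psi^{e-2}\psi_t,\\
W_y=c_3\bigl(X_{tt}+\varepsilon\psi^{s(\theta-1)}X_t-f(X,t)\bigr),\\
X_y=\psi^{-s},
\end{cases}
\end{equation}
with $c_1=c_p/(sc_k)$, $c_2=c_\mu/c_k$ and $c_3=1/(sc_k)$.

\begin{proposition}\label{p:reg}
Let $d\ge0$, and consider a smooth positive solution on $[0,T)$, $T<\infty$. Then $\psi$ is bounded in $C^{1/2,1/4}_{y,t}$ in terms of $T$, $f$ and the initial energy. For each $c>0$, all derivatives of $\psi$ and $u$ are bounded on $\{\psi\ge c\}$. These bounds depend only on the same quantities, on $c$, and on the derivatives of the data on $\{\psi(\cdot,0)\ge c/2\}$.
\end{proposition}
\begin{proof}
The energy inequality bounds $u,\psi_y$ in $L^\infty_tL^2_y$ and $\sqrt a\,u_y$ in $L^2_{t,y}$. As $\int\psi^{-s}=1$, $\psi$ is bounded. Moreover $|\psi_t|=s^{-1}\psi^{1+s}|u_y|\le C\sqrt a|u_y|$, and the H\"older bound follows.

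Let $E$ be the mean-zero primitive of $f(X,t)-\int f(X,t)$. There is a periodic function $\Psi$, initially of mean zero, with $\Psi_y=u-\int u$ and $\Psi_t=w-\varepsilon\Psi+E$. An integration by parts shows that $\int w$ is bounded in $L^2_t$, so $\Psi$ is bounded. We have
\[
\Psi_t=a\Psi_{yy}+sc_k\psi^{1+s}\psi_{yy}-p-\varepsilon\Psi+E,\qquad \psi_t=-s^{-1}\psi^{1+s}\Psi_{yy}.
\]
The coefficient matrix has trace $a>0$ and determinant $\rho^5k>0$. Hence the system is uniformly parabolic in the sense of Petrovskii, with H\"older coefficients, on a cylinder of fixed size around each point of $\{\psi\ge c\}$. The local $W^{2,1}_q$ estimates \cite[Chapter VII]{LSU} bound $u$ and $\psi_y$ in a H\"older norm there. Schauder estimates for the differentiated system give the rest.
\end{proof}

Smooth solutions exist locally and are unique, see \cite[Section 4.2]{P2}. By Proposition \ref{p:reg}, for $d\ge0$ they continue as long as $\inf\rho>0$. They also depend continuously in $C^\infty$ on the data, on compact subintervals of their lifespan.

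\subsection{Effective velocities for $\alpha\le1$}\label{sec:eff}
Here $\alpha\le1$, $d>0$, and we fix a smooth positive solution on $[0,T)$, $T<\infty$. Constants may depend on $T$, $f$ and the data. The notation introduced in this subsection is local to it.

For small $\rho$ let $a_-<a_+$ be the roots of $z^2-az+\rho^5k=0$, and let
\[
b=\frac{\rho^2a_+a_-}{2(a_+-a_-)^2}\,\frac{d}{d\rho}\log\frac{a_-}{a_+}=\frac d2\,\frac{\rho a_-}{a_+}\bigl(1+O(\rho^d)\bigr).
\]
Extend these functions smoothly to all $\rho>0$, keeping $0<a_-<a_+$ and $b>0$. With $n=1-\alpha+d$ we have $a_+\simeq a$, $a_-\simeq\rho^da$ and $b^2/a_-\simeq\rho^n$. Let $R_\pm'=a_\pm/\rho^2$, with $R_\pm(0)=0$ if $\alpha>0$, and set
\[
\Psi_\pm=\Psi+R_\pm(\rho),\qquad U=\p_y\Psi_-,\qquad V=\p_y\Psi_+,\qquad D=V-U=(a_+-a_-)\rho^{-2}\rho_y .
\]
For small $\rho$ we have $\mathcal K=\sqrt{a_+a_-}\,(\sqrt{a_+a_-}\,\rho^{-2}\rho_y)_y$. Together with $\rho_t=-\rho^2\Psi_{yy}$, this gives
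\begin{equation}\label{pot}
\p_t\Psi_\pm=a_\mp\p_y^2\Psi_\pm\pm bD^2-\varepsilon\Psi+E+E_\pm ,
\end{equation}
where $E_\pm=-p$ for small $\rho$. By Proposition \ref{p:reg}, $|E_\pm|\le C\rho^\gamma$ and $|\p_yE_\pm|\le C(1+|D|)$ everywhere. Therefore, up to terms $O(1+|U|+|V|)$,
\begin{equation}\label{UV}
U_t=(a_+U_y-bD^2)_y,\qquad V_t=(a_-V_y+bD^2)_y .
\end{equation}
Proposition \ref{p:reg} also shows that the integrands $G\ge0$ used below are bounded away from vacuum. Hence they satisfy
\begin{equation}\label{absorb}
\textstyle\int\rho^\eta G\le\delta\int G+C_{\delta,\eta}\qquad(\delta,\eta>0).
\end{equation}

\begin{proposition}\label{p:interp}
Let $\alpha>0$, $q>1$ and $F\in\{U,\Psi_y\}$. For all small $\eta>0$,
\[
\int\rho^{n-\eta}|F|^{q+2}\le C\int_{\{|F|>1\}}\rho^\eta a|F|^{q-2}F_y^2+C\int\rho^{n+\eta}|D|^{q+2}+C\int(1+|F|^q).
\]
\end{proposition}
\begin{proof}
We first double the variables, as in \cite{IL}. Let $\gamma'=\min\{\gamma,\alpha+d\}>\alpha$, and choose $\vartheta<1$ with $2\alpha<\vartheta(\alpha+1+d)\le2\gamma'$. Put $z=|y-y'|$ and $\Omega=L\exp(t)z^\vartheta$. We claim that, for large $L$,
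\[
\Psi_+(y)-\Psi_-(y')+\Omega>0\qquad\text{for all }y,y'\in\R .
\]
This holds initially. At a first zero we have $z>0$, because $\Psi_+>\Psi_-$. There $\p_y^2\Psi_+(y)\ge|\Omega_{zz}|$, $\p_y^2\Psi_-(y')\le-|\Omega_{zz}|$ and $\Psi(y)-\Psi(y')\le R_-(\rho(y'))$. By \eqref{pot}, the time derivative of the left-hand side is at least
\[
\Omega+\bigl(a_-(y)+a_+(y')\bigr)|\Omega_{zz}|-C\bigl(\rho(y)^{\gamma'}+\rho(y')^{\gamma'}+z^\vartheta\bigr).
\]
This is positive for large $L$, since $\rho^{\gamma'}\le z^\vartheta+\rho^{2\gamma'/\vartheta}z^{\vartheta-2}$ and $\rho^{2\gamma'/\vartheta}\le Ca_-$. The claim follows, and it implies
\begin{equation}\label{twopoint}
\textstyle\int_y^{y'}F\le C\rho(y)^\alpha+C|y-y'|^\vartheta .
\end{equation}

Let $h\ge1$ be dyadic, and let $I=(y_L,y_R)$ be a component of $\{F>h\}$ on which $F$ exceeds $2h$. It is a proper interval because $\int F=0$. Let $y_1$ be its first point with $F=2h$, and set
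\[
\overline\rho=\max_{\overline I}\rho,\qquad\underline\rho=\rho(y_*)=\min_{[y_L,y_1]}\rho,\qquad S_I=h^2\int_{I\cap\{F>2h\}}\rho^{n-\eta}.
\]
If $h^2\overline\rho^{\,n-\eta}\le1$, then $S_I\le|I|$. Otherwise \eqref{twopoint} and $\frac\vartheta{1-\vartheta}>\frac{2\alpha}n$ give, for $y\in\overline I$,
\[
h(y_R-y)\le C\rho(y)^\alpha+Ch^{-\vartheta/(1-\vartheta)}\le C\rho(y)^\alpha+C\overline\rho^{\,\alpha+2\eta}.
\]
In particular $h|I|\le C\overline\rho^{\,\alpha}$. Fix $c>0$ with $c\rho^{2\eta}\le\frac12$ everywhere. If $\underline\rho^\alpha\ge c\overline\rho^{\,\alpha+2\eta}$, then for small $\eta$
\[
S_I\le Ch\overline\rho^{\,1+d-\eta}\le C\underline\rho^{1+\alpha+\eta}|I|^{-1}\le Ch^{-2}\int_{y_L}^{y_1}\rho^\eta aF_y^2 .
\]
If not, we take $y=y_*$ above and obtain $S_I\le Ch\overline\rho^{\,n+\alpha+\eta}\le Ch\int_I\rho^{n+\eta}|D|$, because $\rho^\alpha$ varies by a factor two on $I$. Now multiply by $h^q$, sum over $I$ and $h$, and argue symmetrically on $\{F<-h\}$. Young's inequality for $\int\rho^{n+\eta}|D||F|^{q+1}$ concludes the proof.
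\end{proof}

The next estimate replaces the exponent $2$ of the BD entropy by $1+2/d$.

\begin{proposition}\label{p:entropy}
If $\alpha>0$, then $\int_0^T\|\rho^nV^2\|_{L^\infty}\,dt<\infty$.
\end{proposition}
\begin{proof}
Let $q=1+2/d$ and $\Gamma=V_y+bV^2/a_-$. For small $\eta>0$ set
\[
\cD_+=\int a_-|V|^{q-2}\Gamma^2,\qquad J_-=\int\rho^{n-\eta}|U|^{q+2},\qquad J_+=\int\rho^{n+\frac\eta{q+1}}|V|^{q+2}.
\]
The sum $J=J_-+J_+$ controls $\int\rho^n(|U|+|V|)^{q+1}(|U|+\rho^d|V|)$. Up to factors $1+O(\rho^d)$, we have $\rho_y/\rho=\frac2dbD/a_-$ and $b_y=(q+1)b^2D/a_-$. Expanding $\int(\rho^\nu b|V|^qV)_y=0$ therefore gives, for $\nu\ge0$,
\begin{equation}\label{bernis}
(q+1)\int\rho^\nu b|V|^q\Gamma+\frac{2\nu}d\int\rho^\nu\frac{b^2}{a_-}|V|^{q+2}=O(J).
\end{equation}
With $\nu=\frac{\eta}{2q+2}$ we get the Bernis-type inequality $\int\rho^{n+\nu}|V|^{q+2}\le C(\cD_++J)$. By \eqref{absorb}, $J_+\le\delta(\cD_++J)+C_\delta$.

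The flux in the equation for $V$ is $a_-\Gamma-2bUV+bU^2$. We test that equation with $|V|^{q-2}V$. Up to the factor $q-1$, the first term contributes
\[
-\int a_-|V|^{q-2}V_y\Gamma=-\cD_++\int b|V|^q\Gamma=-\cD_++O(J),
\]
by \eqref{bernis} with $\nu=0$. The second contributes at most $\frac14\cD_++CJ$.

Suppose $q\ge2$, and set $Y=1+\int(|U|^q+|V|^q)$ and $\cD_-=\int a|U|^{q-2}U_y^2$. The third term is then bounded like the second. Testing the equation for $U$ with $|U|^{q-2}U$ produces the error $\int\rho^{n+d}D^4|U|^{q-2}\le CJ$. Hence
\[
Y'+c(\cD_++\cD_-)\le C(J+Y).
\]

Suppose $q<2$, and set $Y=1+\int|V|^q$ and $\cD_-=\int au_y^2$, so that $\cD_-\in L^1(0,T)$. From $U=\Psi_y+\frac{a_-}{a_+}(V-\Psi_y)$ we get
\[
|U|\le|\Psi_y|+C\rho^d|V|,\qquad |U_y|\le C(|u_y|+\rho^d|V_y|+\rho^{d-\alpha}D^2).
\]
We do not integrate the third term by parts, and estimate instead $\int|V|^{q-1}|(bU^2)_y|\le\delta\cD_++C_\delta(\cD_-+J+1)$. Hence
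\[
Y'+c\cD_+\le C(\cD_-+J+Y).
\]
The singular weight is justified by testing with $(V^2+\delta)^{q/2-1}V$ and using Fatou's lemma.

In both cases Proposition \ref{p:interp} and \eqref{absorb} give $J_-\le\delta\cD_-+CJ_++C_\delta Y$. It follows that $J\le\delta(\cD_++\cD_-)+C_\delta Y$. By Gronwall's lemma, $Y$ is bounded and $\cD_++J\in L^1(0,T)$.

Finally, let $G=\rho^{nq/2}|V|^q$. Then
\[
|G_y|\le C\rho^{nq/2}|V|^{q-1}\Bigl(|\Gamma|+\frac b{a_-}|V|\bigl(|U|+(1-\alpha+\rho^d)|V|\bigr)\Bigr).
\]
Since $\rho^{nq}\le C\rho^{1-\alpha}a_-$, we obtain $\|G_y\|_{L^1}^2\le CY(\cD_++J)$. Thus $G\in L^2_tL^\infty_y$, and $\rho^nV^2=G^{2/q}$ with $2/q<2$.
\end{proof}

\begin{proposition}\label{p:lower}
We have $\inf_{\T\times[0,T)}\rho>0$.
\end{proposition}
\begin{proof}
If $\alpha=0$, the minimum principle for \eqref{pot} bounds $\Psi_+$ from below. This suffices, because $\Psi$ is bounded and $R_+\sim c_\mu\log\rho$ as $\rho\to0$.

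Let $\alpha>0$, and put $Y_l=1+\int(|U|^l+|V|^l)$ for $l\ge2$. By \eqref{UV}, with $C$ independent of $l$,
\begin{equation}\label{moments}
Y_l'+\int\bigl(a_+|U|^{l-2}U_y^2+a_-|V|^{l-2}V_y^2\bigr)\le Cl^2\int\rho^nD^4\bigl(|U|^{l-2}+|V|^{l-2}\bigr)+ClY_l .
\end{equation}
For fixed $l$, we bound $\int\rho^n|V|^{l+2}$ by $\|\rho^nV^2\|_{L^\infty}Y_l$, and $\int\rho^n|U|^{l+2}$ by Proposition \ref{p:interp} and \eqref{absorb}. By Proposition \ref{p:entropy}, each $Y_l$ is bounded and each dissipation term is integrable in time.

It follows that $\rho^{1+d}|U|^l$ and $\rho^{1+d}|V|^l$ lie in $L^2_tW^{1,1}_y$. Taking $l$ large gives $\rho^nD^4\in L^1_tL^\infty_y$. Now \eqref{moments} yields $(Y_l^{2/l})'\le Cl\|\rho^nD^4\|_{L^\infty}+CY_l^{2/l}$, so that $\|D\|_{L^l}\le C\sqrt l$ for all $l\ge2$.

The function $Z=R_+-R_-\simeq\rho^\alpha$ has derivative $D$. Its modulus of continuity is therefore $Cz|\log z|^{1/2}$. Since $\rho\le CZ$,
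\[
1=\int\frac{dy}\rho\ge c\int_0^{1/10}\frac{dz}{\min Z+Cz|\log z|^{1/2}} .
\]
The last integral diverges as $\min Z\to0$.
\end{proof}

\section{Pointwise estimates near a neck}\label{sec:point}
\noindent
In this section and the next, $f=0$, $\alpha>1$, $d\ge0$ and $\beta\ne0,1$. Thus $0<e\le1-s$ and $s\ne\frac12,\frac23$. Solutions are symmetric: $\psi$ is even and $X$ is odd in $y$.

\subsection{First integrals}
Let $\Phi$ solve
\begin{equation}\label{Phi}
\Phi''=\tfrac s2\Phi^{-1-s},\qquad\Phi(0)=1,\quad\Phi'(0)=0 .
\end{equation}
Then $\Phi'^2=1-\Phi^{-s}$, and $\Phi(\xi)=\xi+O(\xi^{1-s})$ as $\xi\to\infty$. The necks $\psi=\ell\Phi(y/\ell)$, $W=\frac s2\ell^s$ are static solutions of \eqref{L} with $c_1=0$. For a general solution we set
\[
A=\psi_y,\quad\omega=\tfrac2sW\psi^{-s},\quad B=\sqrt{A^2+\omega},\quad P=c_1\psi^g+c_2\psi^{e-1}\psi_t,\quad R=\tfrac2s\psi^{1-s}W_y ,
\]
so that
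\begin{equation}\label{Aomega}
\psi A_y=\tfrac s2\omega+P,\qquad\psi\omega_y=-s\omega A+R .
\end{equation}
For $s>\frac12$, that is $\beta<1$, define
\[
G(z)=\frac1{1-s}\Bigl(z-\beta\int_z^1\Bigl(\frac{1-z^2}{1-\xi^2}\Bigr)^{\frac{\beta+1}2}d\xi\Bigr).
\]
The substitution $1-\xi=(1-z)\xi'$ shows that $G$ is smooth on $(-1,\infty)$. It solves $(1-s)zG+\frac s2(1-z^2)G'=1$, and $G(0)$ has the sign of $-\beta$. We put $m=\min\{s,1-s\}<\frac12$ and
\[
\Theta=\tfrac2sW\quad\text{if }s<\tfrac12,\qquad\quad\Theta=\frac{\psi^{1-s}B^{-1}G(A/B)-X}{G(0)}\quad\text{if }s>\tfrac12 .
\]
By \eqref{Aomega}, there are smooth functions $G_1,G_2$ of $(A,\omega)$ such that
\begin{equation}\label{integrals}
(B^2)_y=\psi^{-1}(2AP+R),\qquad\Theta_y=\psi^{m-1}(G_1P+G_2R).
\end{equation}
At $y=0$ we have $W=\frac s2\psi^sB^2$, and $\Theta$ equals $\psi^sB^2$ or $\psi^{1-s}/B$. So $\psi(0)$ and $W(0)$ are, up to constants, products of powers of $\Theta(0)$ and $B(0)$.

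\subsection{Bounds on time derivatives}
Let $\sigma=\frac14\min\{e,g,\frac12-m\}$ and $J=\lceil1/(2\sigma)\rceil$. Fix any integer $N$ so large that $\delta=m/N$ satisfies $\max\{J,10\}\,\delta\le\sigma$. Set
\[
K=N+1+J,\qquad\delta_j=\max\{j\delta,\tfrac12-(K-j)\sigma\}\quad(0\le j\le K).
\]
This sequence is convex with $\delta_0=0$, hence superadditive, and its increments are at most $\sigma$. Moreover $\delta_j=j\delta$ for $j\le N+1$, $\delta_{K-1}=\frac12-\sigma$ and $\delta_K=\frac12$.

We work on times $t_0=-\tau_0\le t<0$ and on $0\le y\le y_0$, with
\[
\tau=-t,\qquad\ell=\tau^{1/\delta}\le y_0,\qquad r=y+\ell .
\]
Note that $\ell^m=\tau^N$. The parameters are chosen in the following order: a bootstrap constant $M$, then $y_0$ small, then $\tau_0$ small. Constants $C$ are independent of all three, $C_M$ may depend on $M$, and $C'$ may depend on $M$ and $y_0$. We write $o(1)$ for quantities that are made arbitrarily small by the choice of $y_0$ and then $\tau_0$.

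A subscript $j$ on a function denotes $\p_t^j$. A \emph{jet} on $[0,y_1]$, at a fixed time, is a family of smooth functions $(X_j)_{j\le K+1}$, $(\psi_j)_{j\le K}$, $(W_j)_{j<K}$ of $y$ with the following properties. It satisfies the relations obtained by formally differentiating in time the first two equations of \eqref{L} up to $K-1$ times, and the third up to $K$ times. Moreover $X_j(0)=\p_y\psi_j(0)=0$ for $j<K$. Quantities such as $B_j$ and $\Theta_j$ are defined by the chain rule.

We use three sets of conditions. The bootstrap bounds are
\begin{equation}\label{boot}
\begin{gathered}
M^{-1}r<\psi<Mr,\qquad|B-1|<\tfrac12,\qquad-\tfrac14<A<2,\\
r^{-1}|\psi_j|+|A_j|+|\omega_j|+r^{s-1}|X_j|<Mr^{-\delta_j}\qquad(1\le j<K).
\end{gathered}
\end{equation}
The top-order bounds are
\begin{equation}\label{top}
|\psi_K|\le C_Mr^{1/2},\qquad|X_K|\le C_Mr^{1/2-s},\qquad\|X_{K+1}\|_{L^2(0,y_1)}\le1 .
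\end{equation}
The boundary conditions are
\begin{gather}
|B(y_1)-1|\le y_0,\quad|B_j(y_1)|\le1\ \ (1\le j<K),\quad|\Theta_j(y_1)|\le1\ \ (N<j<K),\label{out}\\
|\Theta_j(0)-\p_t^j\tau^N|\le y_0\tau^{N-j}\quad(0\le j\le N).\label{in}
\end{gather}

\begin{proposition}\label{p:jet}
There is a constant $M_0$, independent of $M$, with the following property. If a jet on $[0,y_1]$, $y_1\le y_0$, satisfies \eqref{boot}--\eqref{out}, then $|\Theta_{N+1}(0)|\le2$. If it also satisfies \eqref{in}, then \eqref{boot} holds with $M_0$ in place of $M$, and uniformly on $[0,y_1]$
\begin{equation}\label{close}
B=1+o(1),\qquad A=\Phi'(y/\ell)+o(1),\qquad\psi=(1+o(1))\,\ell\Phi(y/\ell).
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: the sources.} The two terms of $P$ carry the factors $r^g$ and $r^e$, with at most one extra time derivative. The term $R$ carries $r^{2-2s}$, with at most two. Each extra derivative costs at most $r^{-\sigma}$. By \eqref{integrals}, the Leibniz rule and superadditivity, for $j<K$,
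\begin{equation}\label{sources}
r^{-1}|P_j|+|\p_y(B^2)_j|+r^{-m}|\p_y\Theta_j|+r^{-s}|\p_yW_j|\le C_Mr^{\sigma-1-\delta_j}.
\end{equation}
For $j=K-1$ the last three terms also contain a contribution $C_Mr^{-s}|X_{K+1}|$. Its integral over a dyadic range of $r$ is at most $C_Mr^{1/2-s}\le C_Mr^{e-1/2}$. Those three terms are only used after integration against powers of $r$, so we may count this contribution as $O(r^{e-3/2})$, which is consistent with \eqref{sources}.

Since $\delta_{N+1}=m+\delta$, we get $|\Theta_{N+1}(0)|\le1+C_M\int r^{\sigma-\delta-1}\le2$.

\emph{Step 2: order zero.} By \eqref{sources}, \eqref{out} and \eqref{in}, $B=1+o(1)$ and $\psi(0)=(1+o(1))\ell$. In the variable $z=\int_0^y dy/\psi$ we have
\[
\frac{dA}{dz}=\frac s2(1-A^2)+o(1),\qquad\frac{d\log\psi}{dz}=A,\qquad\frac{dy}{dz}=\psi .
\]
The neck solves the same system without the error. By comparison, $A=\tanh(sz/2)+o(1)$ uniformly in $z$. Thus \eqref{close} holds for bounded $z$ by continuous dependence, and for large $z$ because $A$ and $\Phi'$ are both close to $1$. In particular $A\ge c>0$ for $y\ge\ell$. Integrating the bound on $W_y$ gives $|\omega|\le C(\ell/r)^s+C_Mr^\sigma$, so $\int|\omega|/r\le C$.

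\emph{Step 3: the first integrals.} Let $1\le j<K$. We integrate \eqref{sources} from $y_1$ for $(B^2)_j$, and also for $\Theta_j$ when $j>N$, in which case $\delta_j>m$. For $j\le N$ we integrate $\p_y\Theta_j$ from $0$, where $|\Theta_j|\le C\ell^{m-\delta_j}$. As $C_Mr^\sigma=o(1)$, we find
\begin{equation}\label{step3}
|(B^2)_j|+r^{-m}|\Theta_j|\le Cr^{-\delta_j}.
\end{equation}

\emph{Step 4: recovery of $\psi_j$.} We argue by induction on $j$, so that products of lower derivatives have constants independent of $M$. At $y=0$, \eqref{step3} gives $|\psi_j|\le C\ell^{1-\delta_j}$ and $|W_j|\le C\ell^{s-\delta_j}$. Next, $|W_j|\le Cr^{s-\delta_j}$ everywhere. For $s<\frac12$ this is \eqref{step3}. For $s>\frac12$ it follows by integrating \eqref{sources} from $0$, since $\delta_j<s$. Hence
\[
\omega_j=-s\omega\psi_j/\psi+O(r^{-\delta_j}).
\]
For $y\le\ell$, the first equation of \eqref{Aomega} gives $|\p_y^2\psi_j|\le C\ell^{-2}|\psi_j|+C\ell^{-1-\delta_j}$. For $y\ge\ell$, differentiating $A^2=B^2-\omega$ gives $|\p_y\psi_j|\le C|\omega||\psi_j|/r+Cr^{-\delta_j}$. Gronwall's lemma on these two intervals bounds $\psi_j$, $A_j$ and $\omega_j$ as required. The bound on $X_j$ follows from the definition of $\Theta$ if $s>\frac12$, and from $X_j=\int_0^y(\psi^{-s})_j$ if $s<\frac12$.
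\end{proof}

From now on $M=2M_0$, and constants $C$ may depend on it.

\subsection{Continuity in time}
Let $\kappa=\frac23e$, and write $\Delta F=F(y,t')-F(y,t)$ for $t<t'$.

\begin{proposition}\label{p:holder}
Suppose that the jets on $[0,y_0]$ of a smooth solution satisfy \eqref{boot}--\eqref{in} at all times in $[t,t']$. If $t'-t\le r^\kappa$, where $r=y+\ell(t)$, then
\[
r^{-1}|\Delta\psi_{K-1}|+r^{-s}|\Delta W_{K-1}|\le C'r^{-\frac12+\kappa+\frac35\sigma}.
\]
\end{proposition}
\begin{proof}
Put $h=t'-t$. Since $|\dot\ell|\le C\ell^{1-\delta}$, the weight $r$ changes by a bounded factor on $[t,t']$ whenever $h\le r^\kappa$ or $h\le\tau/2$. In either case two facts hold.

First, let $F=\psi^b\mathcal G(A,\omega)$ with $\mathcal G$ smooth. Then $F_{K-1}$ is linear in $(\psi_{K-1},A_{K-1},\omega_{K-1})$ up to products of lower derivatives. By \eqref{boot}, $\Delta F_{K-1}$ is the same linear expression in the increments, up to $O(hr^{b-1/2+\sigma-\delta})$.

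Second,
\begin{equation}\label{crude}
r^{-1}|\Delta\psi_{K-1}|+r^{s-1}|\Delta X_{K-1}|+r^{-s}|\Delta W_{K-1}|+|\Delta A_{K-1}|\le Cr^{-1/2}(h+r^e).
\end{equation}
The first two terms are bounded by \eqref{top}. For the others, \eqref{L} gives
\[
\p_y^2\Delta\psi_{K-1}=\psi^{-1-s}\Delta W_{K-1}+O\bigl(r^{-3/2}(h+r^e)\bigr).
\]
On an interval of length $r/4$ containing $y$, the oscillation of $W_{K-1}$ is at most $Cr^{1/2}\le Cr^{s-1/2+e}$. Testing with a bump function on this interval bounds $\Delta W_{K-1}$. Interpolation then bounds $\Delta A_{K-1}$.

Now fix the point in the statement, call its weight $\bar r$, and set $\varrho=\bar r^{5/6}$. If $\varrho>y_0$, then \eqref{crude} suffices, since $C'$ may depend on $y_0$. Let $\varrho\le y_0$, and assume first that $h\le\tau/2$.

We take increments in \eqref{sources} for $j=K-1$. The viscous and inertial terms are $O(r^{e-3/2})$ at both times. The pressure terms carry a factor $r^g$ and are estimated by the two facts above. So the right-hand side becomes $Cr^{-3/2}(r^e+hr^{\sigma-\delta})$. We integrate inward from $r=\varrho$, where we use \eqref{crude}. For $r\le\bar r$ this gives
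\begin{gather*}
|\Delta(B^2)_{K-1}|+r^{-m}|\Delta\Theta_{K-1}|\le C\mathcal Mr^{-1/2},\\
\mathcal M=\varrho^e+h\varrho^{\sigma-\delta}+h(\bar r/\varrho)^{\frac12-m}\le C\bar r^{\kappa+\frac23\sigma}.
\end{gather*}
Step 4 of the previous proof is linear in the derivatives of highest order and integrates only outward from $0$. By the first fact it applies to the increments, with $\mathcal Mr^{-1/2}$ in place of $r^{-\delta_j}$. This yields the claim with $\frac23\sigma$ in place of $\frac35\sigma$.

In general, \eqref{crude} covers the part of $[t,t']$ on which $\tau\le\bar r^e$. The rest splits into $O(|\log\bar r|)$ intervals of the kind just treated, and we sum.
\end{proof}

\section{Top-order energy estimates}\label{sec:energy}
\subsection{The second variation at a neck}
Let $\mathcal H$ be the Hilbert space of functions on $[0,\infty)$ with $\|\phi\|^2=\int(\phi'^2+(1+\xi)^{-2}\phi^2)\,d\xi<\infty$. Set
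\[
\cV_0=\tfrac{s(1+s)}2\Phi^{-2-s},\qquad\cQ(\phi)=\int_0^\infty(\phi'^2-\cV_0\phi^2)\,d\xi,\qquad\cL\phi=\int_0^\infty\Phi^{-1-s}\phi\,d\xi .
\]

\begin{proposition}\label{p:form}
If $\beta<0$, then $c\|\phi\|^2\le\cQ(\phi)+C(\cL\phi)^2$ on $\mathcal H$. If $\beta>0$, there is an even $\phi_*\in C_c^\infty(\R)$ with $\cL\phi_*=0$ and $\cQ(\phi_*)=-1$, and $c\|\phi\|^2\le\cQ(\phi)+C\cQ(\phi,\phi_*)^2$ on $\mathcal H$.
\end{proposition}
\begin{proof}
By Hardy's inequality, $\int\phi'^2+\phi(0)^2$ is equivalent to $\|\phi\|^2$, and $\cQ$ is a compact perturbation of it. The function $\Phi'$ solves $\phi''+\cV_0\phi=0$ and is positive on $(0,\infty)$. Hence $\cQ\ge0$ on $\{\phi(0)=0\}$.

An element of the kernel of $\cQ$ solves the same equation with $\phi'(0)=0$. Its Wronskian with $\Phi'$ is constant and square integrable, hence zero, so $\phi=0$. On the other hand $\cQ(\Phi')=0$. Therefore $\cQ$ is nondegenerate with exactly one negative direction. It is thus coercive on the $\cQ$-orthogonal complement of any negative vector.

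Let $s>\frac12$, so that $\cL$ is bounded. The function $\Xi=\Phi-\xi\Phi'\in\mathcal H$ satisfies $\Xi''+\cV_0\Xi=\frac{s^2}2\Phi^{-1-s}$ and $\Xi'(0)=0$. Hence $\cQ(\Xi,\cdot)=-\frac{s^2}2\cL$. Since $\int_0^\xi\Phi^{-s}=\Phi^{1-s}G(\Phi')-G(0)$, an integration by parts gives
\[
\cL\Xi=\lim_{\xi\to\infty}\Bigl(\frac{s-1}s\int_0^\xi\Phi^{-s}+\frac1s\xi\Phi^{-s}\Bigr)=\frac{1-s}sG(0).
\]
So $\cQ(\Xi)$ has the sign of $\beta$. This proves the first claim. It also shows that $\ker\cL$ contains a negative vector if $0<\beta<1$. Even test functions are dense in $\mathcal H$, and so $\phi_*$ exists.

If $s<\frac12$, then $\cL$ is unbounded on even test functions. Its kernel among them is therefore dense in $\mathcal H$, and again $\phi_*$ exists.
\end{proof}

\subsection{The energy of order $K$}
For $\beta<0$ we put $\phi_*=0$. Define
\begin{gather*}
\cN=\int_0^{y_0}\bigl(X_{K+1}^2+|\p_y\psi_K|^2+r^{-2}\psi_K^2\bigr),\qquad\tilde\psi(\xi)=\ell^{-1/2}\psi_K(\min\{\ell\xi,y_0\}),\\
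\fa=-\cQ(\tilde\psi,\phi_*),\qquad\zeta(y,t)=\ell^{\frac12-s}\int_0^{y/\ell}\Phi^{-1-s}\phi_*\,d\xi .
\end{gather*}
Then $\cN\simeq\|X_{K+1}\|_{L^2}^2+\|\tilde\psi\|^2$, and $\zeta$ is odd and supported in $|y|\le C\ell$. The number $\fa$ measures the unstable direction. By \eqref{boot},
\begin{equation}\label{XK}
\p_yX_K=-s\psi^{-1-s}\psi_K+O(r^{-s-\frac12+\frac\sigma2}).
\end{equation}
Consequently \eqref{boot}, $\cN\le1$ and $|X_K(y_0)|\le1$ imply \eqref{top}. Indeed, Sobolev's inequality on dyadic intervals bounds $\psi_K$. To bound $X_K$, we integrate \eqref{XK} from $0$ if $s<\frac12$ and from $y_0$ if $s>\frac12$.

We shall prescribe
\begin{equation}\label{kick}
X_K=-s\varkappa\zeta,\qquad X_{K+1}=0\qquad\text{at }t=t_0,\qquad|\varkappa|<1 .
\end{equation}
At that time $\psi_K-\varkappa\psi^{1+s}\zeta_y$ consists of products of lower derivatives. It is $O(r^{(1+\sigma)/2})$, and its $y$-derivative is $O(r^{(\sigma-1)/2})$. So \eqref{boot} and \eqref{kick} imply \eqref{top} at $t_0$. If \eqref{close} holds as well, then
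\begin{equation}\label{init}
\|\tilde\psi(t_0)-\varkappa\phi_*\|=o(1).
\end{equation}

\begin{proposition}\label{p:energy}
Consider a smooth solution on $[t_0,t_1]$, $t_1<0$, whose jets on $[0,y_0]$ satisfy \eqref{boot}--\eqref{in} and $\cN\le1$ at all times. Assume \eqref{kick} and $\fa(t_1)=0$, and assume that each derivative of $X$ and $\psi$ at $y_0$ is bounded by a constant $C'$. Then $\sup_{[t_0,t_1]}\cN=o(1)$, uniformly in $t_1$.
\end{proposition}
\begin{proof}
All integrals in $y$ are over $[0,y_0]$. Let $\cD=c_2\int\psi^{e-2}\psi_{K+1}^2$.

\emph{Step 1: remainders.} Call $F$ a \emph{remainder} if
\[
|F|\le Cr^{-\frac32+\frac\sigma2},\qquad|\Delta F|\le C'r^{-\frac32+\frac\sigma2+\kappa}\quad\text{for }t'-t\le r^\kappa .
\]
Every $F=O(r^{e-3/2-\delta})$ is a remainder. So is every product of $\psi^{-1}$ or $\psi^{g-1}$ with factors $\psi_i/\psi$ and $W_i\psi^{-s}$ whose orders are all less than $K$ and sum to $K$. Indeed, convexity of $(\delta_j)$ bounds such a product by $Cr^{-3/2+\sigma-\delta}$. For its increment we apply Proposition \ref{p:holder} to a factor of order $K-1$, and \eqref{boot} to the time derivatives of the other factors.

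We claim that, for every remainder $F$, every $\eta>0$ and $t\le t_1$,
\begin{equation}\label{rem-est}
\Bigl|\int_{t_0}^t\!\!\int F\psi_{K+1}\Bigr|\le\eta\int_{t_0}^t\cD+o(1).
\end{equation}
Extend $F$ constantly beyond $t_1$, and let $\tilde F(y,t)$ be its average over $[t,t+r^\kappa]$. Since $|\p_tr^\kappa|\le C$, we have $|F-\tilde F|\le C'r^{-3/2+\kappa}$ and $|\tilde F_t|\le C'r^{(\sigma-3)/2}$. As $2\kappa>e$, it follows that $\int r^{2-e}|F-\tilde F|^2\le C'$. Young's inequality then handles $F-\tilde F$, with an error $C'\tau_0/\eta$. For $\tilde F$ we integrate by parts in time and use $|\psi_K|\le Cr^{1/2}$. This costs $Cy_0^{\sigma/2}+C'\tau_0$, and \eqref{rem-est} follows.

\emph{Step 2: the energy inequality.} Differentiating \eqref{L} $K$ times gives
\begin{equation}\label{levelK}
\p_y^2\psi_K+\cV\psi_K=\psi^{-1-s}W_K+c_2\psi^{e-2}\psi_{K+1}+F,
\end{equation}
where $F$ is a remainder and, by \eqref{close},
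\[
\cV=(1+s)W\psi^{-2-s}-c_1(g-1)\psi^{g-2}=\ell^{-2}\cV_0(y/\ell)+o(1)r^{-2}.
\]
Write $\p_yX_{K+1}=-s\psi^{-1-s}\psi_{K+1}+S$. Multiply \eqref{levelK} by $\psi_{K+1}$, integrate, and use $\p_yW_K=c_3(X_{K+2}+\varepsilon X_{K+1})$. The boundary terms vanish at $0$ and are bounded by $C'$ at $y_0$. For
\[
\mathcal E=\frac12\int\bigl(|\p_y\psi_K|^2-\cV\psi_K^2\bigr)+\frac{c_3}{2s}\int X_{K+1}^2=\frac12\cQ(\tilde\psi)+\frac{c_3}{2s}\int X_{K+1}^2+o(1),
\]
we obtain
\[
\mathcal E'+\cD\le C'-\int F\psi_{K+1}-\frac12\int\cV_t\psi_K^2-\frac1s\int W_KS .
\]
In the last two terms we write
\begin{align*}
\cV_t\psi_K^2&=\p_t(\cV_t\psi_{K-1}\psi_K)-\cV_{tt}\psi_{K-1}\psi_K-\cV_t\psi_{K-1}\psi_{K+1},\\
W_KS&=\p_t(W_{K-1}S)-W_{K-1}S_t .
\end{align*}
Here $S=O(r^{-s-1/2-\delta})$, and $S_t$ is a constant multiple of $\psi^{-2-s}\psi_1\psi_{K+1}$ plus $O(r^{-s-1/2-2\delta})$. The coefficients of $\psi_{K+1}$ in these two identities are remainders. All other terms, including those under $\p_t$, are $O(r^{-1+\sigma-2\delta})$ and have integral $o(1)$. By \eqref{rem-est} and \eqref{init},
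\begin{equation}\label{energy}
\mathcal E(t)+\frac12\int_{t_0}^t\cD\le\frac{\varkappa^2}2\cQ(\phi_*)+o(1)\le o(1).
\end{equation}

\emph{Step 3: the case $\beta<0$.} Here $s>\frac12$. By \eqref{close} and \eqref{XK},
\[
\cL\tilde\psi=\ell^{s-\frac12}\int\psi^{-1-s}\psi_K+o(1)=-s^{-1}\ell^{s-\frac12}X_K(y_0)+o(1)=o(1).
\]
The conclusion follows from \eqref{energy} and Proposition \ref{p:form}.

\emph{Step 4: the case $\beta>0$.} For the same reason it suffices to show that $\fa=o(1)$. Since $\fa(t_1)=0$, we have $\mathcal E(t_1)\ge-o(1)$. Thus \eqref{energy} gives $\int_{t_0}^{t_1}\cD=o(1)$. From $\fa=\int\tilde\psi(\phi_*''+\cV_0\phi_*)\,d\xi$ we get
\[
|\fa'|\le C\ell^{-e/2}\cD^{1/2}+C\ell^{-\delta}.
\]
Next we test \eqref{levelK} with $\psi^{1+s}\zeta_y$, whose rescaling is $\phi_*+o(1)$ in $\mathcal H$. The quantity
\[
\mathfrak c=c_2\int\psi^{e+s-1}\psi_K\zeta_y-\int\zeta\,\p_yW_{K-1}
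\]
satisfies $|\mathfrak c|\le C(\ell^e+\ell^{1-s})\le C\ell^e$. A time derivative falling on its weights costs only $\ell^{-\delta}$. Hence $\mathfrak c'=\fa+o(1)$.

Fix $L\ge1$ and let $I=[t,t+L\ell(t)^e]\cap[t_0,t_1]$. The oscillation of $\fa$ on $I$ is $o(1)$. If $t_1\in I$, then $\fa$ vanishes at a point of $I$. If not, the mean of $\fa$ over $I$ is $O(1/L)+o(1)$. As $L$ is arbitrary, $\fa=o(1)$.
\end{proof}

\section{Cavitation and global well-posedness}\label{sec:main}
\subsection{Cavitation without external force}
\begin{theorem}\label{thm:main}
Let $\alpha>1$, $\gamma>1$, $\beta\ge2\alpha-3$ and $\beta\ne0,1$. Let $c_\mu,c_p,c_k>0$, $\varepsilon\ge0$, $\theta=1$ and $f=0$. For every sufficiently large integer $N$ there are $T>0$ and a solution $(\rho,u)\in C^\infty(\T\times[0,T))$ of \eqref{NSK}, with positive density and bounded velocity, such that \eqref{rate} holds for $|x|\le\frac12$ and $0\le t<T$. In particular $\rho(0,t)\to0$ as $t\to T$.
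\end{theorem}

\begin{remark}\label{rem}
The system of \cite{GHMZ} on $\T^2$ or $\T^3$ has shear viscosity $\nu_0\rho^\alpha$, second viscosity $2\nu_0(\alpha-1)\rho^\alpha$ and capillarity $\varepsilon_0^2\alpha^2\rho^{2\alpha-3}$. Its planar flows solve \eqref{NSK} with $c_\mu=2\nu_0\alpha$ and $\beta=2\alpha-3$. Hence global regularity fails for that system for all $\alpha>1$ with $\alpha\ne\frac32,2$, all $\gamma>1$ and all $\nu_0,\varepsilon_0>0$.
\end{remark}

\begin{proof}
We use the homotopy invariance of the Brouwer degree in the following form. Let $I$ be a compact interval and $\mathcal O\subset\R^n\times I$ relatively open. If $\mathbf F:\mathcal O\to\R^n$ is continuous and has compact zero set, then its degree is the same on all slices of $\mathcal O$. The parameters are
\[
\mathbf p=\bigl((B_j(0))_{j<K},\ (\Theta_j(0))_{j<K},\ \varkappa\bigr),\qquad B_0(0),\Theta_0(0)>0,\quad|\varkappa|<1,
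\]
taken at time $t_0$. If $\beta<0$, we omit $\varkappa$ and the last component of each map below.

\emph{Step 1: the initial jet.} Prescribe $X_K$ and $X_{K+1}$ by \eqref{kick}. The relation $\p_yX_K=(\psi^{-s})_K$ expresses $\psi_K$ through the lower derivatives. The remaining jet relations form a smooth system of ordinary differential equations in $y$ for $(X_j,\psi_j,A_j,W_j)_{j<K}$. Its values at $y=0$ are determined by $\mathbf p$. By uniqueness, the $\psi_j$ are even and the $X_j$ are odd.

Let $\mathcal O^1$ be the set of $(\mathbf p,y_1)$, $0\le y_1\le y_0$, for which this jet exists and satisfies \eqref{boot} on $[0,y_1]$. Let $\mathbf F^1$ have the components
\[
\bigl((B-1)_j(y_1)\bigr)_{j<K},\qquad\bigl(\Theta_j(y_1)\bigr)_{N<j<K},\qquad\bigl(\Theta_j(0)-\p_t^j\tau^N\bigr)_{j\le N},\qquad\varkappa .
\]
At a zero, Proposition \ref{p:jet} improves every inequality in \eqref{boot}. Hence the zero set is compact.

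For $y_1=0$ the map is a translation, up to the order of its components. Its zero satisfies \eqref{boot} at $y=0$, as in Step 4 of Proposition \ref{p:jet}. So the degree at $y_1=y_0$ is $\pm1$. Where the other components vanish, \eqref{init} gives $\fa(t_0)=\varkappa+o(1)$. By a linear homotopy, we may therefore replace the last component by $\fa(t_0)$.

\emph{Step 2: the initial data.} Let $(\mathbf p,y_0)\in\mathcal O^1$. Near $y_0$ the differential system is autonomous, and its solution lies in a compact set that depends only on $M$ and $y_0$. It therefore extends beyond $y_0$ by a length independent of $\mathbf p$ and $\tau_0$. Let $\chi$ be a fixed even cutoff, supported in the extended interval and equal to $1$ near $[-y_0,y_0]$. On $|y|\le\frac12$ set
\begin{equation}\label{extend}
1/\rho=\chi\psi^{-s}+(1-\chi)c,\qquad u=\chi X_1,
\end{equation}
where $c\in[\frac12,2]$ is chosen so that $\int_\T1/\rho=1$. These data are smooth, positive and symmetric, and they depend continuously on $\mathbf p$. By induction in \eqref{L}, the time derivatives of the corresponding solution at $t_0$ agree with the jet on $[0,y_0]$.

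The data have bounded energy. On each set where $\psi$ is bounded below, their derivatives are bounded uniformly for small $\tau_0$. By Proposition \ref{p:reg}, for small $\tau_0$ and as long as the solution exists with $t<0$, we have $\psi\ge1/C'$ on $[y_0,\frac12]$. Each derivative of the solution is bounded there by a constant $C'$.

\emph{Step 3: continuation in the final time.} Let $\mathcal O^2$ be the set of $(\mathbf p,t_1)$, with $(\mathbf p,y_0)\in\mathcal O^1$ and $t_0\le t_1<0$, for which the solution exists on $[t_0,t_1]$ and satisfies \eqref{boot} on $[0,y_0]$ and $\cN<1$ throughout. This set is relatively open. Let $\mathbf F^2$ have the components
\begin{gather*}
\bigl((B-1)_j(y_0,t_0)\bigr)_{j<K},\qquad\bigl(\Theta_j(y_0,t_0)\bigr)_{N<j<K},\\
\bigl(\Theta_j(0,t_1)-\p_t^j\tau^N|_{t=t_1}\bigr)_{j\le N},\qquad\fa(t_1).
\end{gather*}
Consider a zero of $\mathbf F^2$. By Step 2, all quantities at $y_0$ change by at most $C'\tau_0$. So \eqref{out} and $|X_K(y_0)|\le1$ hold on $[t_0,t_1]$, and hence so does \eqref{top}. The first part of Proposition \ref{p:jet} gives $|\Theta_{N+1}(0,t)|\le2$. Taylor's formula at $t_1$ then gives
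\[
|\Theta_j(0,t)-\p_t^j\tau^N|\le2\tau^{N+1-j}\qquad(j\le N),
\]
which implies \eqref{in}. Propositions \ref{p:jet} and \ref{p:energy} now yield \eqref{boot} with $M_0$, \eqref{close}, and $\cN\le\frac12$.

These improved bounds pass to limits of zeros with $t_1\le t_2<0$. The limiting solution exists up to its final time, because the densities are uniformly positive there. So the zero set over $[t_0,t_2]$ is compact.

At $t_1=t_0$, $\mathbf F^2$ is the final map of Step 1, and by \eqref{init} all zeros of that map have $\cN=o(1)$. The degree is therefore $\pm1$ for every $t_1<0$, and $\mathbf F^2(\cdot,t_1)$ has a zero.

\emph{Step 4: conclusion.} Let $t_1\to0$, and take a convergent subsequence of the parameters. The limiting solution exists on $[t_0,0)$ and satisfies \eqref{boot}. On $[0,y_0]$ we have
\[
\rho=\psi^s\simeq r^s,\qquad x=X\simeq yr^{-s},\qquad|u|\le Mr^{1-s-\delta}.
\]
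Hence $\rho\simeq\ell^s+|x|^{s/(1-s)}$. Since $\ell^s=\tau^{Ns/m}$ and $\frac s{1-s}=\frac2{\beta+1}$, this is \eqref{rate} after a translation in time. Step 2 covers $[y_0,\frac12]$.
\end{proof}

\subsection{Cavitation with a smooth force}
\begin{theorem}\label{thm:forced}
Let $\alpha>1$, $\beta>-1$, $\gamma>1$ and $\theta\ge0$. Assume that $\varepsilon=0$ or $\beta+\theta>0$. Then there are $T>0$, $f\in C^\infty(\T\times[0,\infty))$ and a smooth positive solution of \eqref{NSK} on $[0,T)$ with $\rho(0,t)\to0$ as $t\to T$.
\end{theorem}
\begin{proof}
As in Tychonoff's example for the heat equation, we prescribe a flat function of time at $y=0$ and solve in $y$. Let $t\in[-1,0)$ and $|y|\le y_0$, with $y_0$ small. We now set $\ell=\exp(1/t)$, $r=(y^2+\ell^2)^{1/2}$ and
\[
\sigma=\min\{e,\ g,\ 2-2s,\ s(\beta+\theta)\}>0,
\]
omitting the last entry if $\varepsilon=0$. Let $S^b$ be the class of smooth $F$ with
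\[
|\p_y^i\p_t^jF|\le C_{ij\eta}\,r^{b-i-\eta}\qquad\text{for all }i,j\ge0,\ \eta>0,
\]
and let $S^\infty=\bigcap_bS^b$. Orders add under products, $\p_t$ preserves $S^b$, and $\int_0^y$ maps $S^b$ to $S^{b+1}$ for $b>-1$.

We have $\ell^s\in S^s$ and $\psi^0:=\ell\Phi(y/\ell)\in S^1$. Indeed, $\Phi-\xi\Phi'$ is a symbol of order $1-s$. So every time derivative of $\psi^0$ carries a factor $(\ell/r)^s$, and $|t|^{-j}(\ell/r)^s\le Cr^{-\eta}$.

For even $\psi\simeq r$ with $\psi-\psi^0\in S^{1+\sigma}$, let $X=\int_0^y\psi^{-s}$ and
\[
\mathcal F(\psi)=\psi_{yy}-\psi^{-1-s}\Bigl(\frac s2\ell^s+c_3\int_0^y\bigl(X_{tt}+\varepsilon\psi^{s(\theta-1)}X_t\bigr)\Bigr)-c_1\psi^{g-1}-c_2\psi^{e-2}\psi_t .
\]
The integral lies in $S^{s+\sigma}$, because $2-3s+s\theta=s(\beta+\theta)$. Hence $\mathcal F(\psi^0)\in S^{-1+\sigma}$. Let $H=\p_y^2+\ell^{-2}\cV_0(y/\ell)$. For $\phi\in S^{1+j\sigma}$, $j\ge1$, with $\psi+\phi\simeq r$, we have
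\[
\mathcal F(\psi+\phi)-\mathcal F(\psi)-H\phi\in S^{-1+(j+1)\sigma}.
\]
For $F\in S^{b-2}$ with $b>1$, the solution of $H\phi=F$, $\phi(0)=\phi_y(0)=0$ lies in $S^b$. The bounds on $\phi$ and $\phi_y$ follow from Gronwall's lemma, since $\int_0^\infty\xi\cV_0\,d\xi<\infty$. The other derivatives follow by induction, since the potential lies in $S^{-2}$.

Define inductively
\[
H\phi^j=-\mathcal F(\psi^{j-1}),\qquad\psi^j=\psi^{j-1}+\chi_0(r/r_j)\phi^j,
\]
where $\chi_0$ is a cutoff equal to $1$ near $0$. The cutoff changes $\phi^j$ only by an element of $S^\infty$. So $\phi^j\in S^{1+j\sigma}$ and $\mathcal F(\psi^j)\in S^{-1+(j+1)\sigma}$. As in Borel's lemma, choose $r_j$ so small that $|\psi^j-\psi^{j-1}|\le2^{-j-1}\psi^0$ and
\[
|\p_y^i\p_t^l(\psi^j-\psi^{j-1})|\le2^{-j}r^{1+(j-1)\sigma-i}\qquad(i,l\le j).
\]
The limit $\psi$ satisfies $\psi\simeq r$ and $\mathcal F(\psi)\in S^\infty$.

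Extend $1/\rho$ to $\T$ as in \eqref{extend}, with $c=c(t)$. Put $X=\int_0^y1/\rho$ and $u=X_t$, and define $W$ and $f$ by \eqref{L}. Away from $y=0$ all derivatives of $f$ are bounded. Near $y=0$,
\[
f=-c_3^{-1}\p_y\bigl(\psi^{1+s}\mathcal F(\psi)\bigr)\in S^\infty .
\]
The Eulerian derivatives $\rho\p_y$ and $\p_t-\rho u\p_y$ preserve $S^\infty$. So all derivatives of $f$ in $(x,t)$ are bounded, and $f$ extends smoothly beyond $t=0$. Finally, $\rho(0,t)\simeq\ell^s\to0$.
\end{proof}

\subsection{Sharpness}
\begin{theorem}\label{thm:global}
Let $\alpha\ge0$, $\gamma>1$, $\beta>2\alpha-3$, $\varepsilon\ge0$ and $\theta=1$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $\alpha\le1$.
\item[(ii)] For every smooth force and all smooth data with positive density, \eqref{NSK} has a unique global smooth solution, and $0<c_T\le\rho\le C_T$ on $\T\times[0,T]$ for every $T$.
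\end{itemize}
If $\beta\ne0,1$, they are also equivalent to statement (ii) restricted to $f=0$.
\end{theorem}
\begin{proof}
If $\alpha\le1$, Proposition \ref{p:lower} bounds the density from below on every finite interval of existence. Proposition \ref{p:reg} then continues the local solution for all time. If $\alpha>1$, then $\beta>-1$, and (ii) fails by Theorem \ref{thm:forced}. If in addition $\beta\ne0,1$, it fails with $f=0$ by Theorem \ref{thm:main}.
\end{proof}

\end{document}
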